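\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Definition}{Definition}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Assumption}{Assumption}[section]
\theoremstyle{remark}
\newtheorem{Remark}{Remark}[section]
\newtheorem{Example}{Example}[section]
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\Vl}{\underline{V}}
\newcommand{\Vu}{\overline{V}}
\newcommand{\Vw}{\mathfrak{V}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\conv}{conv}

\begin{document}
\title[Verification without comparison]{Verification without comparison, and a criterion for comparison, for Hamilton-Jacobi-Bellman equations}
\author{Claude}
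\date{Autonomous unpublished manuscript}

\begin{abstract}
Bayraktar and S\^{\i}rbu proved that the value function of a stochastic control problem is the unique viscosity solution of its Hamilton-Jacobi-Bellman equation, provided that comparison holds for the equation and for its terminal condition. We show that their lower envelope equals both the strong and the weak value function with no comparison hypothesis. We then determine when comparison holds. For continuous, possibly degenerate coefficients and unbounded controls, the least super-solution is the value of a game against the choice of weak solution, and the supremum of the sub-solutions is the value of a relaxed singular control problem. Comparison holds exactly when these two values agree. Under pathwise uniqueness for mixed controls, this reduces to one condition that does not involve the pay-off and holds automatically for compact control sets.
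\end{abstract}

\maketitle

\section{Introduction}

In \cite{BS13}, building on the linear case \cite{BS12}, Bayraktar and S\^{\i}rbu enclosed the strong and weak values of a control problem between two envelopes,
\[
v^-\leq V\leq \Vw\leq v^+ .
\]
Here $v^-$ is a viscosity super-solution and $v^+$ a viscosity sub-solution of the Hamilton-Jacobi-Bellman (HJB) equation. Their main result \cite[Theorem 5.1]{BS13} assumes Lipschitz coefficients and two comparison principles, one for the equation and one for its terminal condition. It concludes that the four functions agree and give the unique solution. Their paper closes by noting that the method says little when comparison is not available.

One would like simply to delete the comparison hypotheses. The resulting statement is false (Example \ref{ex:false}). We prove the following instead.

\begin{enumerate}
\item \emph{Verification needs no comparison} (Theorem \ref{thm:ver}). Under the remaining hypotheses of \cite{BS13} we have $v^-=V=\Vw$. This function is the least super-solution and satisfies the dynamic programming principle. It equals $v^+$ as soon as it is continuous up to the terminal time. There is also a version with pathwise uniqueness in place of the Lipschitz condition.
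\item \emph{Comparison has an exact criterion} (Theorem \ref{thm:main}). For merely continuous coefficients and any closed control set, we give stochastic formulas for the least super-solution $\Vl$ and for the supremum $\Vu$ of the sub-solutions. Comparison, including the face-lifted terminal condition, holds if and only if $\Vl=\Vu$. Neither ellipticity nor uniqueness for the state equation is assumed.
\item \emph{Pathwise uniqueness gives comparison} (Theorem \ref{thm:comp}). If the compactified equation is pathwise unique for mixed controls, then comparison holds if and only if an explicit escape function vanishes. This is automatic for a compact control set on a natural domain. Pathwise uniqueness for ordinary controls is not enough (Example \ref{ex:plis}).
\end{enumerate}

The common tool is Lemma \ref{lem:key}, which runs stochastic Perron's method in the opposite direction: it produces a diffusion from a viscosity inequality. We never double variables.

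We now describe the closest work. With Lipschitz coefficients, optimality principles for viscosity semi-solutions are due to Lions \cite{Lions}, \'Swi\c{e}ch \cite{Sw} and Cesaroni \cite{Ces}. Soravia \cite{Sor} represented extremal solutions of first order equations without uniqueness. Comparison for unbounded controls under Lipschitz conditions is proved, for example, in \cite{DL,MS}. Equality of the strong and weak values, and the viscosity property of the value, can be obtained by measurable selection \cite{ET,FZ}. In the linear case, comparison implies uniqueness in law \cite{BS12,CK}.

Criens, Park and Park \cite{CPP} treat uniformly elliptic equations with measurable coefficients. In our sign convention, they identify the relaxed value as the greatest sub-solution. According to \cite[Section 1.4]{CPP}, Theorem 5.3 of their companion paper does the same for bounded sub-solutions of degenerate parabolic equations with upper semi-continuous Hamiltonians, locally bounded coefficients and a Lyapunov function. Our Theorem \ref{thm:upper} overlaps with that result when the control set is compact. It adds infinite Hamiltonians and the terminal layer, and it needs no Lyapunov function. It also extends the duality formula of Fleming and Vermes \cite{FV} to this setting. The opposite extremal solution is the harder one for a convex Hamiltonian, and in \cite{CPP} its existence and representation are left open for measurable coefficients. Theorem \ref{thm:lower} represents it for continuous, degenerate coefficients. To our knowledge, this representation and Theorems \ref{thm:main} and \ref{thm:comp} are new.

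Several techniques are borrowed. Lemma \ref{lem:key} adapts the existence proof for martingale problems in \cite[Theorem 4.5.4]{EK}. Proposition \ref{prop:super} uses the two-solution argument of Gy\"ongy and Krylov \cite{GK}. Theorem \ref{thm:lower} applies the argument of Barles and Souganidis \cite{BaSo} to strategies like those of \cite{Sirbu}. Theorem \ref{thm:upper} combines the bump construction of \cite{BS13}, a regularized minimum in the manner of Richberg \cite{Ri}, and the usual time change for unbounded controls (see \cite{MS}).

Section \ref{sec:setup} fixes the definitions. Section \ref{sec:key} passes from viscosity inequalities to diffusions. Sections \ref{sec:lower} and \ref{sec:upper} treat super-solutions and sub-solutions. Section \ref{sec:ver} contains the main theorems and the examples.

\section{Setup}\label{sec:setup}

Let $U\subset\R^k$ be closed and non-empty, let $\OO\subset\R^d$ be open, and put $E=[0,T]\times\OO$. Fix open sets $\OO_n\uparrow\OO$ with compact closures $\overline{\OO}_n\subset\OO_{n+1}$. Throughout, $b$ and $\sigma$ are continuous on $E\times U$. The state equation is
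\begin{equation}\label{eq:SDE}
dX_s=b(s,X_s,u_s)\,ds+\sigma(s,X_s,u_s)\,dW_s,\qquad X_t=x .
\end{equation}
A \emph{weak control} consists of a stochastic basis, a Brownian motion $W$, a bounded predictable $U$-valued process $u$, and an $\OO$-valued solution $X$ on $[t,T]$. It is \emph{strong} if $u$ and $X$ are adapted to the augmented filtration of $W$. Given $g:\OO\to\R$, let $\Vw(t,x)$ and $V(t,x)$ be the suprema of $\E[g(X_T)]$ over weak and strong controls. Set
\begin{gather*}
L^u\varphi=\varphi_t+b(\cdot,u)\cdot\varphi_x+\tfrac12\Tr\big(\sigma\sigma^T(\cdot,u)\varphi_{xx}\big),\\
H(y,p,M)=\sup_{u\in U}\Big[b(y,u)\cdot p+\tfrac12\Tr\big(\sigma\sigma^T(y,u)M\big)\Big],\qquad y=(t,x).
\end{gather*}
The Hamiltonian $H$ may be infinite. Let $H^*$ be its upper semi-continuous (USC) envelope in all variables. Test functions are $C^2$, and local extrema are relative to $E$.

\begin{Definition}\label{def:visc}
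\emph{(1)} A \emph{super-solution} is a lower semi-continuous (LSC) function $w:E\to(-\infty,\infty]$ such that $L^u\varphi(y)\leq0$ for all $u\in U$ whenever $w-\varphi$ has a finite local minimum at $y\in[0,T)\times\OO$, and
\[
w(T,x)=w(T-,x):=\liminf_{t\uparrow T,\ x'\to x}w(t,x')\geq g(x).
\]
\emph{(2)} A \emph{sub-solution} is a USC function $v:E\to\R$ such that
\[
\varphi_t(y)+H^*\big(y,\varphi_x(y),\varphi_{xx}(y)\big)\geq0
\]
whenever $v-\varphi$ has a local maximum at $y=(t,x)$ and either $t<T$ or $v(y)>g(x)$.

A \emph{solution} is a function with both properties.
\end{Definition}

\begin{Remark}\label{rem:G}
Let $g$ be USC. The requirement at time $T$ in (2) says that $H^*(T,x,\varphi_x,\varphi_{xx})=\infty$ whenever $v(T,\cdot)-\varphi$ has a local maximum at a point $x$ with $v(T,x)>g(x)$. To see this, make the maximum strict, test $v$ with $\varphi(x)+j(T-t)$, and let $j\to\infty$. If $U$ is compact, the requirement is just $v(T,\cdot)\leq g$.

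In \cite{BS13} the equation is written $\min\{-v_t-H,G\}=0$. There $G$ is continuous, $\{G>0\}\subset\{H<\infty\}\subset\{G\geq0\}$, and $H$ is assumed continuous in the interior of its domain. Our semi-solutions solve the corresponding inequalities for every such $G$. The notions agree when $\{G>0\}$ is that whole interior.
\end{Remark}

Fix a continuous gauge $\psi:\OO\to(0,\infty)$ with $|g|\leq C_0\psi$. A function has \emph{growth $\psi$} if its absolute value is at most a multiple of $\psi$.

\begin{Definition}
\emph{Comparison holds} if $v\leq w$ on $E$ for every sub-solution $v$ and every super-solution $w$ of growth $\psi$.
\end{Definition}

Since $E$ includes $t=T$, this one property does the work of both comparison principles of \cite{BS13}. The next two assumptions are used only where they are cited.

\begin{Assumption}[{\bf Gauge}]\label{ass:gauge}
We have $\psi\in C^2(\OO)$, and $L^u\psi\leq\kappa\psi$ for some $\kappa\geq0$ and all $u\in U$. We write $\Psi(t,x)=e^{\kappa(T-t)}\psi(x)$, so that $L^u\Psi\leq0$.
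\end{Assumption}

\begin{Assumption}[{\bf Natural domain}]\label{ass:dom}
For each compact $U'\subset U$ there are $\kappa'\geq 0$ and a non-negative $\chi\in C^2(\OO)$ such that $L^u\chi\leq\kappa'\chi$ for $u\in U'$, and $\chi/(1+\psi)\to\infty$ as $x$ leaves the compact subsets of $\OO$.
\end{Assumption}

Both hold for $\OO=\R^d$ and $\psi=1$, with any $U$, if the coefficients grow linearly in $x$, locally uniformly in $u$. If $U$ is also compact, one may take $\psi=(1+|x|^2)^p$. For utility maximization see Example \ref{ex:merton}.

\section{From viscosity inequalities to diffusions}\label{sec:key}

Let $\Gamma$ be a closed set of triples $(y,\beta,\alpha)$, with $y,\beta\in\R^m$ and $\alpha$ a non-negative symmetric matrix. Write $\Gamma(y)$ for its section at $y$. For $\gamma=(\beta,\alpha)$ put $L^\gamma f=\beta\cdot Df+\frac12\Tr(\alpha D^2f)$.

A \emph{$\Gamma$-diffusion} is a pair $(Y,\theta)$ on some stochastic basis. Here $\theta$ is a bounded stopping time, and $Y$ is a continuous semi-martingale stopped at $\theta$. The drift and quadratic variation of $Y$ must have densities $(\beta_s,\alpha_s)\in\conv\Gamma(Y_s)$ for a.e.\ $s<\theta$.

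\begin{Lemma}\label{lem:key}
Let $\Sigma\subset K\subset\R^m$ be compact, and let $\Gamma$ be compact with $\Gamma(y)=\emptyset$ for $y\notin K$. Let $v:K\to\R$ and $h:\Sigma\to\R$ be bounded and USC. Suppose that, for each smooth $f$, every maximum point $y$ of $v-f$ on $K$ satisfies
\[
\big(y\in\Sigma\text{ and }v(y)\leq h(y)\big)\quad\text{or}\quad L^\gamma f(y)\geq0\text{ for some }\gamma\in\Gamma(y).
\]
Then for each $y\in K$ and $S>0$ there is a $K$-valued $\Gamma$-diffusion with $Y_0=y$, $\theta\leq S$ and $Y_\theta\in\Sigma$ on $\{\theta<S\}$, such that
\begin{equation}\label{eq:key}
v(y)\leq\E\big[h(Y_\theta)1_{\{\theta<S\}}+(v\vee h)(Y_\theta)1_{\{\theta=S\}}\big].
\end{equation}
Here $v\vee h$ means $v$ outside $\Sigma$.
\end{Lemma}

\begin{proof}
\textbf{Step 1.} \emph{A transition kernel.} Let $\delta=S/N$, and let $Z$ be the disjoint union of $\Gamma$ and $\Sigma$. For $z=(y,\gamma)\in\Gamma$ put $\pi(z)=y$, $R(z)=v(y)$ and $Lf(z)=L^\gamma f(y)$. For $z\in\Sigma$ put $\pi(z)=z$, $R(z)=h(z)$ and $Lf(z)=0$. Fix $y\in K$. For a probability measure $\mu$ on $Z$ and a smooth $f$, let
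\[
\Xi(\mu,f)=f(y)+\int(R-f\circ\pi+\delta Lf)\,d\mu .
\]
Apply the hypothesis at a maximum point of $v-f$. It shows that for each $f$ some Dirac mass satisfies $\Xi(\mu,f)\geq v(y)$. The function $\Xi$ is affine in each variable, and USC in $\mu$ on a compact convex set. By the minimax theorem \cite{Fan}, a single $\mu$ satisfies $\Xi(\mu,f)\geq v(y)$ for all $f$. Replacing $f$ by its real multiples gives
\begin{equation}\label{eq:kernel}
\int(f\circ\pi-\delta Lf)\,d\mu=f(y)\ \text{ for all }f,\qquad\int R\,d\mu\geq v(y).
\end{equation}
The pairs $(y,\mu)$ satisfying the first identity form a compact set. So a maximizer $\mu_y$ of $\int R\,d\mu$ among them can be chosen as a Borel function of $y$ \cite[Proposition 7.33]{BeSh}. It satisfies \eqref{eq:kernel}.

\textbf{Step 2.} \emph{A Markov chain.} Start from $y_0=y$. Draw $z_{j+1}$ from $\mu_{y_j}$ and put $y_{j+1}=\pi(z_{j+1})$. Stop at the first index $\nu$ such that $z_\nu\in\Sigma$ or $\nu=N$. By \eqref{eq:kernel},
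\begin{equation}\label{eq:chain}
v(y)\leq\E[R(z_\nu)].
\end{equation}
Let $(\beta_j,\alpha_j)$ be the coefficients in $z_j$, taken to be zero if $z_j\in\Sigma$ or $j>\nu$. Put $\Delta_j=y_j-y_{j-1}$, and let $\E_{j-1}$ denote conditional expectation given the past. Test \eqref{eq:kernel} with $|\cdot-y_{j-1}|^2$ and then with $|\cdot-y_{j-1}|^4$. This gives
\[
\E_{j-1}|\Delta_j|^2\leq C\delta,\qquad \E_{j-1}|\Delta_j|^4\leq C\delta\,\E_{j-1}|\Delta_j|^2\leq C\delta^2 .
\]
Linear and quadratic test functions show that $\xi_j=\Delta_j-\delta\beta_j$ satisfies
\begin{equation}\label{eq:mart}
\E_{j-1}[\xi_j]=0,\qquad\E_{j-1}[\xi_j\xi_j^T-\delta\alpha_j]=\delta^2\,\E_{j-1}[\beta_j\beta_j^T].
\end{equation}
Interpolate $y_j$, $\delta\sum_{i\leq j}\beta_i$ and $\delta\sum_{i\leq j}\alpha_i$ linearly between the times $j\delta$. Call the results $Y^N,B^N,Q^N$. The last two are uniformly Lipschitz, and Burkholder's inequality gives $\E|Y^N_s-Y^N_r|^4\leq C|s-r|^2$. Hence $(Y^N,B^N,Q^N,\nu\delta)$ is tight.

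\textbf{Step 3.} \emph{The limit.} Pass to a subsequence and a Skorokhod representation, with a.s.\ limit $(Y,B,Q,\theta)$. Then $Y$ is $K$-valued and stopped at $\theta$. Use the usual augmentation of the filtration generated by $(Y_s,B_s,Q_s,\theta\wedge s)$. By \eqref{eq:mart} and boundedness, $M=Y-y-B$ and $MM^T-Q$ are martingales.

For a vector $p$ and a symmetric matrix $P$, let $\mathfrak s(y)$ be the maximum of $\beta\cdot p+\frac12\Tr(\alpha P)$ over $\Gamma(y)$, with $\max\emptyset=-\infty$. This function is USC and bounded above. By Fatou's lemma, for $r<s<\theta$,
\[
p\cdot(B_s-B_r)+\tfrac12\Tr\big(P(Q_s-Q_r)\big)\leq\int_r^s\mathfrak s(Y_q)\,dq .
\]
Letting $(p,P)$ run through a countable dense set, we get $(\dot B_s,\dot Q_s)\in\conv\Gamma(Y_s)$ for a.e.\ $s<\theta$.

On $\{\theta<S\}$ we have $z_\nu\in\Sigma$ for large $N$. There $Y_\theta\in\Sigma$ and $\limsup R(z_\nu)\leq h(Y_\theta)$. On $\{\theta=S\}$ we have $\limsup R(z_\nu)\leq(v\vee h)(Y_\theta)$. Now \eqref{eq:key} follows from \eqref{eq:chain} and Fatou's lemma.
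\end{proof}

The lemma yields one diffusion. Pathwise uniqueness transfers the inequality to all of them. To allow for infinite speeds later, we let the control govern the clock too. Let $A$ be a compact metric space, and let $c:A\to[0,\infty)$ be continuous. Let $\beta,\varsigma$ be continuous on $E\times A$. Consider $Y_s=(t_s,X_s)\in E$ solving
\begin{equation}\label{eq:sys}
dt_s=c(a_s)\,ds,\qquad dX_s=\beta(Y_s,a_s)\,ds+\varsigma(Y_s,a_s)\,dW_s
\end{equation}
up to a stopping time, with $a$ predictable. Let $\mathcal L^a$ be the generator. We call \eqref{eq:sys} \emph{pathwise unique} if any two solutions with the same basis, $W$, $a$ and initial point agree as long as both are defined.

\begin{Proposition}\label{prop:super}
Let \eqref{eq:sys} be pathwise unique. Let $w:E\to(-\infty,\infty]$ be LSC, with $w(T,\cdot)=w(T-,\cdot)$. Suppose that $\mathcal L^a\varphi\leq0$, for all $a\in A$, at every finite local minimum of $w-\varphi$ in $[0,T)\times\OO$. Let $Y$ be a solution from $y\in E$ that stays in a compact subset of $E$ up to a bounded stopping time $\rho$. Then
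\[
\E[w(Y_\rho)]\leq w(y).
\]
If $w$ is finite and continuous, then $w(Y_{\cdot\wedge\rho})$ is a super-martingale.
\end{Proposition}

\begin{proof}
Let $\rho\leq S$. Choose $n$ such that the compact set lies in $[0,T]\times\OO_n$. The hypotheses on $w$ are preserved by taking the minimum with a constant and by adding a constant. By monotone convergence, we may assume that $w$ is bounded and non-negative on $[0,T]\times\overline\OO_n$.

\textbf{Step 1.} \emph{Constant controls.} Fix $a\in A$, $\lambda\in(0,1]$ and $T'<T$, and let $D=[0,T')\times\OO_n$. Consider \eqref{eq:sys} with the constant control $a$ and the coefficients $(\lambda c,\lambda\beta,\sqrt\lambda\,\varsigma)$, stopped at the exit time $\tau$ from $D$. Weak solutions exist by continuity. They are pathwise unique by a deterministic time change. By the Yamada-Watanabe theorem in the form \cite[Theorem 21.14]{Kal}, there is a strong solution $Y'$, measurable in the initial point, and its law is unique.

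Apply Lemma \ref{lem:key} to this generator, with $K=\overline D$, $\Sigma=\overline D\setminus D$, $v=h=-w$ and horizon $r$. The resulting $\theta$ is at least $\tau\wedge r$. Up to $\tau\wedge r$, the resulting process has the law of $Y'$. Since $w\geq0$,
\begin{equation}\label{eq:excess}
\E\big[w(Y'_r)1_{\{r<\tau\}}\big]\leq w(y')\qquad\text{if }Y'_0=y'\in D .
\end{equation}

\textbf{Step 2.} \emph{Step controls.} Now let the control be adapted, finitely valued, and constant between finitely many deterministic times. By Step 1, the stopped equation has a solution $Y'$ on the given basis. By \eqref{eq:excess} and the independence of Brownian increments, $Z_s=w(Y'_s)1_{\{s<\tau\}}$ is a bounded super-martingale. Its paths satisfy $Z_s\leq\liminf_{r\downarrow s}Z_r$. Approximating $\rho$ from above by discrete stopping times, we obtain $\E[Z_\rho]\leq w(Y'_0)$.

\textbf{Step 3.} \emph{Approximation.} Write $y=(t,x)$. Choose $y_j=(t^j,x^j)\to y$ with $t^j<T$ and $w(y_j)\to w(y)$, taking $y_j=y$ if $t<T$. Let $\lambda_j=1-1/j$. Since $\int_0^\rho c(a_s)\,ds\leq T-t$, there is $\eps_j>0$ such that
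\[
t^j+\lambda_j\int_0^\rho c(a_s)\,ds\leq T-2\eps_j .
\]
Step controls are dense for convergence in $ds\otimes\PP$-measure. Choose step controls $a^j\to a$ such that $\int_0^S|c(a^j_s)-c(a_s)|\,ds<\eps_j$ with probability at least $1-1/j$. Let $Y^j,\tau_j,Z^j$ be as in Step 2, for the data $y_j$, $a^j$, $\lambda_j$ and $T'=T-\eps_j$.

Put $\rho_j=\rho\wedge\tau_j$. The laws of $(Y^j_{\cdot\wedge\rho_j},Y_{\cdot\wedge\rho_j},W,a,\rho_j)$ are tight, where $a$ is viewed in the Polish space $L^0([0,S];A)$. Take any limit point. There $W$ is a Brownian motion for the joint filtration. The coefficients are bounded and uniformly continuous on $[0,T]\times\overline\OO_n\times A$. So the martingale identities for the drifts, the quadratic variations and the covariations with $W$ pass to the limit. Thus the first two components both solve \eqref{eq:sys} from $y$, with the same $a$ and $W$, up to the limiting stopping time. They coincide by pathwise uniqueness. It follows that
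\[
\sup_{s\leq\rho_j}|Y^j_s-Y_s|\to0\quad\text{in probability}.
\]
The process $X$ keeps a positive distance from $\partial\OO_n$. The clock of $Y^j$ reaches $T-\eps_j$ by time $\rho$ with probability at most $1/j$. Hence $\PP(\tau_j\leq\rho)\to0$. By Fatou's lemma,
\[
\E[w(Y_\rho)]\leq\liminf_j\E[Z^j_\rho]\leq w(y).
\]
If $w$ is continuous, the uniformly bounded super-martingales $Z^j_{\cdot\wedge\rho}$ converge in probability to $w(Y_{\cdot\wedge\rho})$, which proves the last claim.
\end{proof}

\section{Viscosity super-solutions}\label{sec:lower}

In this section Assumptions \ref{ass:gauge} and \ref{ass:dom} hold, and $g$ is LSC. Let $\mathcal P^u(t,x;s)$ be the set of laws of $\OO$-valued solutions of \eqref{eq:SDE} on $[t,s]$ with the constant control $u$.

\begin{Lemma}\label{lem:tight}
Fix $u\in U$ and $s\leq T$. Let $(t_j,x_j)\to(t,x)\in E$ with $t_j\leq s$. Let $X^j$ solve \eqref{eq:SDE} from $(t_j,x_j)$, with control $u$, up to a stopping time $\theta_j\leq s$. Suppose that $X^j_{\theta_j}\in\partial\OO_j$ on $\{\theta_j<s\}$. Then $\PP(\theta_j<s)\to0$, and the variables $\psi(X^j_{\theta_j})$ are uniformly integrable. A subsequence of the $X^j$, extended by constants, converges in law to an element of $\mathcal P^u(t,x;s)$.
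\end{Lemma}

\begin{proof}
The stopped process $e^{-\kappa'r}\chi(X^j_r)$ is a non-negative super-martingale. So $\E[\chi(X^j_{\theta_j})]$ is bounded, which gives uniform integrability. Also, the probability of leaving $\OO_n$ tends to zero as $n\to\infty$, uniformly in $j$. The coefficients are locally bounded, which gives tightness. They are continuous, so the martingale problem passes to the limit.
\end{proof}

Stopped solutions always exist, so $\mathcal P^u(t,x;s)$ is non-empty and compact. For an LSC function $f$ of growth $\psi$, set
\[
T^u_{t,s}f(x)=\min_{P\in\mathcal P^u(t,x;s)}\E^P[f(X_s)].
\]
By Lemma \ref{lem:tight}, this is LSC in $(t,x)\in[0,s]\times\OO$.

Choose increasing finite sets $U_n$ whose union is dense in $U$, and let $s_i=iT/n$. Define $V_n(T,\cdot)=g$ and
\begin{equation}\label{eq:scheme}
V_n(t,x)=\max_{u\in U_n}T^u_{t,s_{i+1}}\big[V_n(s_{i+1},\cdot)\big](x),\qquad s_i\leq t<s_{i+1}.
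\end{equation}
This is the value of a game. At each step the controller picks a constant control, and an opponent then picks the weak solution. By induction, $V_n$ is LSC on $E$ and $|V_n|\leq C_0\Psi$.

\begin{Theorem}\label{thm:lower}
\emph{(The game value is the least super-solution)} The limit $\Vl=\lim_nV_n$ exists on $[0,T)\times\OO$. Extended by $\Vl(T,\cdot)=\Vl(T-,\cdot)$, it is the least super-solution of growth $\psi$.
\end{Theorem}

\begin{proof}
\textbf{Step 1.} \emph{Every super-solution $w$ of growth $\psi$ dominates $V_n$.} Fix $u$ and $t<s\leq T$. Apply Lemma \ref{lem:key} to the generator $L^u$, with $K=[0,T]\times\overline\OO_j$, $\Sigma=K\setminus([0,T)\times\OO_j)$, $v=h=-w$ and $S=s-t$. We obtain stopped solutions as in Lemma \ref{lem:tight}, with $\E[w(\theta_j,X^j_{\theta_j})]\leq w(t,x)$. That lemma and Fatou's lemma give
\begin{equation}\label{eq:onestep}
T^u_{t,s}[w(s,\cdot)](x)\leq w(t,x).
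\end{equation}
Backward induction yields $V_n\leq w$.

\textbf{Step 2.} \emph{The terminal condition.} Let
\[
w_0(y)=\liminf_{n\to\infty,\ y'\to y}V_n(y').
\]
This function is LSC and has growth $\psi$.

Suppose that $\varphi+C_0\Psi$ is the sum of a compactly supported $C^2$ function on $E$ and an affine function of $t$. Then $L^u\varphi$ is bounded below. For $P\in\mathcal P^u(t,x;s)$ we have
\begin{equation}\label{eq:dynkin}
\E^P[\varphi(s,X_s)]\geq\varphi(t,x)+\E^P\int_t^sL^u\varphi(r,X_r)\,dr ,
\end{equation}
because $\Psi(r,X_r)-\int_t^rL^u\Psi$ is a non-negative local martingale.

Given $x_0$ and $\eps>0$, choose $\zeta\in C^2_c(\OO)$ such that $\zeta-C_0\psi$ is at most $g$ everywhere and at least $g(x_0)-\eps$ at $x_0$. Fix $u\in U_1$ and put $\varphi=\zeta-C_0\Psi-(T-t)\sup|L^u\zeta|$. Then $L^u\varphi\geq0$. By \eqref{eq:dynkin} and induction, $V_n\geq\varphi$. Hence $w_0(T-,\cdot)\geq g$.

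\textbf{Step 3.} \emph{The interior inequality.} Let $w_0-\varphi$ have a strict local minimum, equal to zero, at $y_0\in[0,T)\times\OO$. Using a cut-off, we may assume that $\varphi=-C_0\Psi-1$ outside a small compact ball $B$ around $y_0$, and that $\varphi<w_0$ on $E\setminus\{y_0\}$. Outside $B$ we have $V_n-\varphi\geq1$. So, along a subsequence, $V_n-\varphi$ has global minimum points $(t_n,x_n)\to y_0$.

Let $t_n'$ be the first grid time strictly after $t_n$. Fix $u\in\bigcup_nU_n$. For large $n$, \eqref{eq:scheme} and \eqref{eq:dynkin} give
\[
\inf_{P\in\mathcal P^u(t_n,x_n;t_n')}\ \frac1{t_n'-t_n}\,\E^P\int_{t_n}^{t_n'}L^u\varphi(r,X_r)\,dr\leq0 .
\]
The integrand is continuous and bounded below. The probability of leaving a fixed neighborhood of $y_0$ before $t_n'$ tends to zero, uniformly in $P$. Therefore $L^u\varphi(y_0)\leq0$. By continuity this holds for all $u\in U$.

Thus $w_0$, redefined at $T$ as $w_0(T-,\cdot)$, is a super-solution. Step 1 gives $V_n\leq w_0\leq\liminf_nV_n$ for $t<T$. So $V_n\to w_0$ there, and minimality follows from Step 1.
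\end{proof}

\section{Viscosity sub-solutions}\label{sec:upper}

In this section only Assumption \ref{ass:gauge} is needed, and $g$ is USC. We run time at a speed that makes the coefficients bounded. Let $\Gamma$ be the closure, with $y$ ranging over $E$, of the set of pairs $(y,\gamma)$ for which
\[
L^\gamma=\frac{L^u}{1+|b(y,u)|+|\sigma(y,u)|^2}\quad\text{at $y$, for some }u\in U .
\]
Here $|\sigma|^2=\Tr\sigma\sigma^T$. The time component of a $\Gamma$-diffusion is non-decreasing. It may stand still while the space component moves. Put
\[
F[\varphi](y)=\max_{\gamma\in\Gamma(y)}L^\gamma\varphi(y).
\]
This function is USC, and $F[\Psi]\leq0$. Moreover, at every point of $E$,
\begin{equation}\label{eq:equiv}
\varphi_t+H^*(\cdot,\varphi_x,\varphi_{xx})<0\quad\Longleftrightarrow\quad F[\varphi]<0 .
\end{equation}
Indeed, suppose $F[\varphi]<0$. Then the normalized operators, and hence the original ones, are at most some $-\eps$ at all nearby points and jets. Conversely, suppose the left side is negative. For small $\eps$, evaluate $H$ at nearby points and at the jet $(\varphi_x+\eps b/|b|,\ \varphi_{xx}+2\eps I)$, with $b/|b|=0$ if $b=0$. This gives $L^u\varphi\leq-\eps(1+|b|+|\sigma|^2)$ near the given point, for all $u$.

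Let $y=(t,x)$ with $x\in\OO_n$, and let $S>0$. Let $\mathcal R_{n,S}(y)$ be the set of $\Gamma$-diffusions $Y_s=(t_s,X_s)$ from $y$, with values in $[0,T]\times\overline\OO_n$, such that $\theta\leq S$ and
\[
t_\theta=T\ \text{ or }\ X_\theta\in\partial\OO_n\qquad\text{on }\{\theta<S\}.
\]
On the event $\Lambda=\{\theta<S,\ X_\theta\in\OO_n\}$ the process has reached the horizon $T$. On $\Lambda^c$ it has escaped in space or run out of time. For $C\geq C_0$, define
\begin{equation}\label{eq:Vu}
\Vu_C(y)=\inf_{n,S}\ \sup_{\mathcal R_{n,S}(y)}\E\big[g(X_\theta)1_\Lambda+C\Psi(Y_\theta)1_{\Lambda^c}\big],\qquad\Vu=\sup_{C\geq C_0}\Vu_C .
\end{equation}
Let $\CC_C$ be the set of $f\in C^2(E)$ such that $f(T,\cdot)\geq g$, the set $\{f<C\Psi\}$ is relatively compact in $E$, and $F[f]<0$ on that set.

\begin{Theorem}\label{thm:upper}
\emph{(The relaxed singular value is the greatest sub-solution)} The function $\Vu_C$ is the greatest sub-solution of growth $\psi$ lying below $C\Psi$. Moreover, $\Vu_C=\inf_{f\in\CC_C}f\geq-C_0\Psi$.
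\end{Theorem}

\begin{proof}
Write $\Phi=C\Psi$ and $\bar v=\inf_{f\in\CC_C}f$. Since $\Phi\in\CC_C$, we have $\bar v\leq\Phi$.

\textbf{Step 1.} \emph{Every sub-solution $v\leq\Phi$ of growth $\psi$ is at most $\Vu_C$.} Apply Lemma \ref{lem:key} with $K=[0,T]\times\overline\OO_n$ and $\Sigma=K\setminus([0,T)\times\OO_n)$. Take $h=g$ on $\{T\}\times\OO_n$ and $h=\Phi$ on the rest of $\Sigma$. The hypothesis of the lemma holds by \eqref{eq:equiv}. Since $v\vee h\leq\Phi$, the claim follows from \eqref{eq:key}. In particular, $-C_0\Psi$ is a sub-solution, so $\Vu_C\geq-C_0\Psi$.

\textbf{Step 2.} \emph{We have $\Vu_C\leq\bar v$.} Fix $f\in\CC_C$ and $\eps>0$. Take $n$ so large that $[0,T]\times\OO_n$ contains $y$ and $\{f<\Phi\}$. On the compact set $\{f\leq\Phi-\eps\}$ we have $F[f]\leq-\delta$ for some $\delta>0$. Given $(Y,\theta)\in\mathcal R_{n,S}(y)$, let
\[
\rho=\theta\wedge\inf\{s:f(Y_s)\geq\Phi(Y_s)-\eps\}.
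\]
It\^o's formula gives $\E[f(Y_\rho)]+\delta\E[\rho]\leq f(y)$. Hence $\PP(\rho=S)\leq C'/S$, where $C'$ depends neither on $S$ nor on $(Y,\theta)$.

Let $\Pi$ be the pay-off in \eqref{eq:Vu}. Then $\Pi\leq\Phi(Y_\theta)$, and $\Phi(Y)$ is a super-martingale. So $\E[\Pi\,|\,\mathcal F_\rho]\leq f(Y_\rho)+\eps$ on the event $\{f(Y_\rho)\geq\Phi(Y_\rho)-\eps\}$. Off that event, $\rho=\theta$ and $X_\theta\in\OO_n$. There $\Pi=g(X_\theta)\leq f(Y_\rho)$ unless $\rho=S$. Since $f$ and $\Phi$ are bounded on $[0,T]\times\overline\OO_n$, we get $\E[\Pi]\leq f(y)+\eps+C''/S$. Let $S\to\infty$ and then $\eps\to0$.

\textbf{Step 3.} \emph{Regularized minima.} For $\eta>0$, choose a smooth even convex function $\omega$ with $\omega(r)=|r|$ for $|r|\geq\eta/2$. Put
\[
m_\eta(p,q)=\tfrac{p+q}2-\omega\big(\tfrac{p-q}2\big)+\eta .
\]
This function is concave, and its two partial derivatives are non-negative with sum one. It lies between $p\wedge q$ and $p\wedge q+\eta$. It equals $p\wedge q+\eta$ when $|p-q|\geq\eta$, and it is at least $p\vee q$ when $|p-q|\leq\eta$.

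By concavity, $L^\gamma m_\eta(f_1,f_2)$ is at most a convex combination of $L^\gamma f_1$ and $L^\gamma f_2$. Any $f_i$ with positive weight satisfies $f_i\leq m_\eta(f_1,f_2)$ at the point in question. Hence $m_\eta(f_1,f_2)\in\CC_C$ whenever $f_1,f_2\in\CC_C$.

\textbf{Step 4.} \emph{The function $\bar v$ is a sub-solution.} It is USC, and it has growth $\psi$ by Steps 1 and 2. Suppose the sub-solution property fails at $y_0=(t_0,x_0)$. Then some $\bar v-\varphi$ has a strict local maximum zero at $y_0$, with $F[\varphi](y_0)<0$, and either $t_0<T$ or $\varphi(y_0)>g(x_0)$.

Choose a compact ball $B$ of $E$ around $y_0$, and let $B'$ be the concentric open ball of half the radius. For small $B$ and $\eta>0$ we have
\[
F[\varphi]<0\text{ on }B,\qquad\varphi-2\eta\geq g\text{ on }B\cap\{t=T\},\qquad\bar v<\varphi-4\eta\text{ on }B\setminus B' .
\]
By compactness and Step 3, some $f\in\CC_C$ satisfies $f\leq\varphi-3\eta$ on $B\setminus B'$. Put $\tilde f=m_\eta(f,\varphi-2\eta)$ on $B$ and $\tilde f=f+\eta$ elsewhere. The two formulas agree on $B\setminus B'$, so $\tilde f$ is $C^2$. As in Step 3, $\tilde f\in\CC_C$. But $\tilde f(y_0)\leq\bar v(y_0)-\eta$, which is a contradiction.

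Step 1 now gives $\bar v\leq\Vu_C$, and Step 2 gives equality.
\end{proof}

The case $g=0$, $C=1$ of \eqref{eq:Vu} defines the \emph{escape function}
\[
\mathfrak e(y)=\inf_{n,S}\ \sup_{\mathcal R_{n,S}(y)}\E\big[\Psi(Y_\theta)1_{\Lambda^c}\big].
\]
It depends only on the coefficients and the gauge.

\begin{Proposition}\label{prop:e}
\emph{(1)} If comparison holds for some $g$, then $\mathfrak e\equiv0$.

\emph{(2)} Suppose that some non-negative $f\in C^2(E)$ has $F[f]<0$ on $E$, and that $f/\psi\to\infty$ outside the compact subsets of $E$. Then $\mathfrak e\equiv0$. Such an $f$ exists if $U$ is compact and Assumption \ref{ass:dom} holds.
\end{Proposition}

\begin{proof}
(1) By Theorem \ref{thm:upper}, $\mathfrak e$ is a sub-solution for the pay-off $0$. Since $F[\Psi]\leq0$, the function $C\mathfrak e-C_0\Psi$ is a sub-solution for $g$, for every $C>0$. Note here that it can exceed $g$ at time $T$ only where $\mathfrak e>0$. The function $C_0\Psi$ is a super-solution. So $C\mathfrak e\leq2C_0\Psi$ for all $C$.

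(2) For the pay-off $0$ we have $\eps f\in\CC_1$ for all $\eps>0$, so $\mathfrak e\leq\eps f$. For compact $U$, take $f=e^{(\kappa'+1)(T-t)}(1+\chi)$.
\end{proof}

\section{Verification and comparison}\label{sec:ver}

We first recall the result of \cite{BS13} that we use. There, strong controls live on a fixed Brownian basis, and weak controls must satisfy $\E[\sup_s\psi(X_s)]<\infty$.

\begin{Assumption}[{\bf The setting of \cite{BS13}}]\label{ass:BS}
The values $V$ and $\Vw$ are understood as just described, $V<\infty$, and the following hold.
\begin{enumerate}
\item The coefficients are defined for all $x\in\R^d$. They are Lipschitz in $x$, uniformly for bounded $u$, and $|b(t,0,u)|+|\sigma(t,0,u)|\leq C(1+|u|)$.
\item Start from a stopping time $\tau$ and an $\mathcal F_\tau$-measurable $\xi\in\OO$, with a bounded control. Then $X$ stays in $\OO$. If $\E[\psi(\xi)]<\infty$, then $\E[\sup_s\psi(X_s)]<\infty$.
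\item The class $\mathcal V^-$ is non-empty. It consists of the continuous $v$ of growth $\psi$ with $v(T,\cdot)\leq g$ and the following property. From each $(\tau,\xi)$ with $\E[\psi(\xi)]<\infty$ there is a control, bounded by a constant depending only on $v$, such that $v(\tau,\xi)\leq\E[v(\rho,X_\rho)|\mathcal F_\tau]$ for all stopping times $\rho\in[\tau,T]$.
\end{enumerate}
\end{Assumption}

For LSC $g$, \cite[Theorem 3.1]{BS13} (with $G\equiv0$) states that $v^-=\sup\mathcal V^-$ is at most $V$ and, once redefined at $T$ as $v^-(T-,\cdot)$, is a super-solution.

The upper envelope is $v^+=\inf\mathcal V^+$. Here $\mathcal V^+$ consists of the continuous $v$ of growth $\psi$ with $v(T,\cdot)\geq g$ that are super-martingales along every weak control.

\begin{Theorem}\label{thm:ver}
\emph{(Verification without comparison)} Let $g$ be LSC. Suppose that either
\begin{enumerate}
\item[(a)] Assumption \ref{ass:BS} holds, or
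\item[(b)] Assumptions \ref{ass:gauge} and \ref{ass:dom} hold, and \eqref{eq:SDE} is pathwise unique for bounded controls.
\end{enumerate}
Then $V=\Vw$ on $[0,T)\times\OO$. Extended to $T$ by its lower limit, this function is the least super-solution bounded below by a multiple of $-\psi$. In case \emph{(b)} it equals $\Vl$.

In case \emph{(a)} it equals $v^-$ for $t<T$. For any stopping times $\rho^u\in[t,T]$, and with $V(T,\cdot)=g$,
\begin{equation}\label{eq:DPP}
V(t,x)=\sup_u\E\big[V(\rho^u,X^u_{\rho^u})\big].
\end{equation}
If moreover $\mathcal V^+\neq\emptyset$ and $V|_{[0,T)\times\OO}$ extends continuously to $E$, then $v^+=V$ for $t<T$.
\end{Theorem}

\begin{proof}
Let $w\geq-C\psi$ be a super-solution. Take a weak control from $(t,x)$, $t<T$, with values in a compact set $U'$. Let $\rho\in[t,T]$ be a stopping time, and let $\tau_n$ be the exit time from $\OO_n$. Proposition \ref{prop:super}, with $A=U'$ and $c=1$, gives
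\[
\E[w(\rho\wedge\tau_n,X_{\rho\wedge\tau_n})]\leq w(t,x).
\]
The variables $\psi(X_{\rho\wedge\tau_n})$ are uniformly integrable. In case (a) they are dominated, and in case (b) the expectations $\E[\chi(X_{\rho\wedge\tau_n})]$ are bounded. By Fatou's lemma,
\begin{equation}\label{eq:super}
\E[w(\rho,X_\rho)]\leq w(t,x).
\end{equation}
Taking $\rho=T$ gives $\Vw\leq w$.

In case (a), take $w=v^-$. Then $\Vw\leq v^-\leq V\leq\Vw$. The inequality $\geq$ in \eqref{eq:DPP} follows from \eqref{eq:super}. For the reverse inequality, each $v\in\mathcal V^-$ has a control with
\[
v(t,x)\leq\E[v(\rho^u,X^u_{\rho^u})]\leq\E[V(\rho^u,X^u_{\rho^u})],
\]
and we take the supremum over $v$.

Now suppose $\mathcal V^+\neq\emptyset$, so that $V$ has growth $\psi$. A continuous extension of $V$ is a super-martingale along every weak control, by Proposition \ref{prop:super} and dominated convergence. It therefore belongs to $\mathcal V^+$, and $v^+\leq V=\Vw\leq v^+$ for $t<T$.

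In case (b), take $w=\Vl$ to get $\Vw\leq\Vl$. At each step of \eqref{eq:scheme}, choose a maximizing control as a Borel function of the current state. By the Yamada-Watanabe theorem, this defines a strong control with expected pay-off $V_n(t,x)$. Hence $\Vl\leq V\leq\Vw$.
\end{proof}

We now come to the main result, in which the state equation may have many solutions.

\begin{Theorem}\label{thm:main}
\emph{(The exact criterion for comparison)} Let Assumptions \ref{ass:gauge} and \ref{ass:dom} hold, and let $g$ be continuous. Then $\Vl\leq\Vw\leq\Vu$ on $[0,T)\times\OO$, and
\[
\text{comparison holds}\quad\Longleftrightarrow\quad\Vl=\Vu\ \text{ on }E .
\]
In that case $\Vl$ is continuous on $E$ and is the only solution of growth $\psi$. It equals $\Vw$ for $t<T$, and it equals $\inf_{f\in\CC_C}f$ for every $C\geq C_0$.
\end{Theorem}

\begin{proof}
At each step of \eqref{eq:scheme}, choose a maximizing control and a weak solution as Borel functions of the current state. This is possible by Lemma \ref{lem:tight}. Concatenating them gives a weak control with expected pay-off at least $V_n(t,x)$. So $\Vl\leq\Vw$.

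Next fix $f\in\CC_C$ and a weak control. Let $\rho$ be the first time at which $f(s,X_s)\geq C\Psi(s,X_s)$, or $T$ if there is none. By It\^o's formula, $\E[f(\rho,X_\rho)]\leq f(t,x)$. Since $\Psi(s,X_s)$ is a super-martingale and $f(T,\cdot)\geq g$, we also have $\E[g(X_T)|\mathcal F_\rho]\leq f(\rho,X_\rho)$. Hence $\Vw\leq\Vu_C$ for $t<T$. As $\Vu_C$ is USC, $\Vl\leq\Vu_C$ on all of $E$.

If $\Vl=\Vu$, Theorems \ref{thm:lower} and \ref{thm:upper} give $v\leq\Vu=\Vl\leq w$ for every sub-solution $v$ and super-solution $w$ of growth $\psi$. Conversely, comparison applied to $\Vu_C$ and $\Vl$ gives $\Vu_C=\Vl$ for every $C\geq C_0$. This function is then both USC and LSC, and the remaining claims follow.
\end{proof}

When comparison holds, $\Vl(T,\cdot)$ is the face-lifted pay-off, and \eqref{eq:Vu} at $t=T$ is a formula for it.

\begin{Remark}
Suppose $U$ is a single point. Then \eqref{eq:onestep} and conditioning show that $\Vl(t,x)$ is the minimum of $\E[g(X_T)]$ over weak solutions. After a change of sign, the greatest sub-solution is the maximum, for $t<T$. So comparison holds if and only if, from each starting point, all weak solutions give the same expectation. This is a converse to \cite{BS12,CK}. For bounded functions it can also be deduced from the companion paper of \cite{CPP}.
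\end{Remark}

The last theorem makes the criterion checkable.

\begin{Assumption}[{\bf Uniqueness for mixed controls}]\label{ass:mix}
The set $U$ is dense in a compact metric space $A$. For some $m:U\to(0,\infty)$, the functions $c=1/m$, $\beta=b/m$ and $\varsigma=\sigma/\sqrt m$ extend continuously to $A$ and $E\times A$, with $c+|\beta|+|\varsigma|^2>0$. With $\ell=2+d+d(d+1)/2$, the system
\begin{equation}\label{eq:mix}
dt_s=\sum_{i=1}^\ell\lambda^i_sc(a^i_s)\,ds,\qquad dX_s=\sum_{i=1}^\ell\Big[\lambda^i_s\beta(Y_s,a^i_s)\,ds+\sqrt{\lambda^i_s}\,\varsigma(Y_s,a^i_s)\,dW^i_s\Big]
\end{equation}
is pathwise unique. Here the $W^i$ are independent Brownian motions, and the controls are the $a^i\in A$ and the bounded weights $\lambda^i\geq0$.
\end{Assumption}

For compact $U$ one takes $A=U$ and $m=1$. Two solutions of \eqref{eq:mix} with the same controls share the same clock, so no regularity in $t$ beyond continuity is required. The usual sufficient conditions in $x$, imposed uniformly in $a$, are stable under mixing. These include local Lipschitz and one-sided Osgood conditions, and the Yamada-Watanabe condition when $d=1$. Any other proof of pathwise uniqueness will do as well.

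\begin{Theorem}\label{thm:comp}
\emph{(Pathwise uniqueness implies comparison)} Let Assumptions \ref{ass:gauge} and \ref{ass:mix} hold, and let $g$ be USC. Let $v\leq C\Psi$ be a sub-solution and $w\geq-C'\Psi$ a super-solution, both of growth $\psi$, with $C\geq C_0$ and $C'\geq0$. Then
\[
v-w\leq(C+C')\,\mathfrak e\qquad\text{on }E .
\]
Consequently, comparison holds if and only if $\mathfrak e\equiv0$. In particular, it holds if $U$ is compact and Assumption \ref{ass:dom} is satisfied.
\end{Theorem}

\begin{proof}
Let $(Y,\theta)\in\mathcal R_{n,S}(y)$. Since $A$ is compact, each element of $\Gamma(y')$ corresponds to
\[
\frac{(c,\beta,\varsigma\varsigma^T)}{c+|\beta|+|\varsigma|^2}(y',a)
\]
for some $a\in A$. The denominator is bounded away from zero on $[0,T]\times\overline\OO_n\times A$. By Carath\'eodory's theorem and measurable selection, the characteristics of $Y$ are those of \eqref{eq:mix}, for some predictable $a^i$ and bounded predictable $\lambda^i$. By martingale representation, $Y$ solves \eqref{eq:mix} up to $\theta$ on an extension of the basis.

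System \eqref{eq:mix}, with a fixed bound on the weights, has the form \eqref{eq:sys}. Its generators are limits of non-negative combinations of the $L^u$. So Proposition \ref{prop:super} applies to $w$, and
\[
w(y)\geq\E[w(Y_\theta)]\geq\E\big[g(X_\theta)1_\Lambda+C\Psi(Y_\theta)1_{\Lambda^c}\big]-(C+C')\,\E\big[\Psi(Y_\theta)1_{\Lambda^c}\big].
\]
Move the last term to the left. Take the supremum over $\mathcal R_{n,S}(y)$, and then the infimum over $n$ and $S$. This gives $\Vu_C\leq w+(C+C')\mathfrak e$. By Theorem \ref{thm:upper}, $v\leq\Vu_C$. The remaining claims follow from Proposition \ref{prop:e}.
\end{proof}

\begin{Example}[Comparison cannot simply be deleted]\label{ex:false}
Let $\OO=\R$, $U=[0,\infty)$, $b=ux$, $\sigma=0$, $g=\tanh$ and $\psi=1$. With $G=-xp$, all hypotheses of \cite[Theorem 5.1]{BS13} other than comparison hold. For $t<T$, we have $V(t,x)=1$ if $x>0$ and $V(t,x)=\tanh x$ if $x\leq0$. So $V$ is discontinuous. Since $v^+$ is USC, $v^+(t,0)\geq1>0=V(t,0)$. Theorem \ref{thm:ver} still gives $v^-=V=\Vw$.
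\end{Example}

\begin{Example}[Mixed controls are needed in Theorem \ref{thm:comp}]\label{ex:plis}
We use the classical system of Pli\'s \cite{Plis},
\[
\dot x_1=u\in\{-1,1\},\qquad\dot x_2=\sqrt{|x_2|}+|x_1|,
\]
on $\R^2$, with $g=-(x_2^+\wedge1)$ and $\psi=1$. For every control, $x_1\neq0$ a.e., so $x_2$ is strictly increasing. The equation is locally Lipschitz away from $x_2=0$. After $x_2$ reaches $0$, the function $z=\sqrt{x_2}$ solves $\dot z=\frac12+\frac{|x_1|}{2z}$, whose right side is non-increasing in $z$. So solutions are unique, and Theorem \ref{thm:ver}(b) applies. The same equation shows that $\Vl(t,0)=V(t,0)<0$ for $t<T$.

However, $v=1_{\{x=0\}}-1$ is a sub-solution, because $H(t,0,p,M)=|p_1|\geq0$. As $v(t,0)=0$, comparison fails, although $\mathfrak e\equiv0$.
\end{Example}

\begin{Example}[Utility maximization]\label{ex:merton}
Let $\OO=(0,\infty)$, $U=\R$, $dX=X(r+\mu u)\,dt+uX\,dW$ and $\psi=x^p$ with $0<p<1$. For $0<q<1$ there are $\kappa_q,\delta_q>0$ such that $L^ux^q\leq(\kappa_q-\delta_q(1+u^2))x^q$. So Assumption \ref{ass:gauge} holds. Assumption \ref{ass:dom} holds with $\chi=x+1/x$, and Assumption \ref{ass:mix} holds with $A=[-\infty,\infty]$ and $m=1+u^2$.

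Proposition \ref{prop:e}(2) applies to $e^{j(T-t)}(x^q+x^{q'})$, for $0<q<p<q'<1$ and large $j$. Hence comparison holds for every continuous $g$ with $|g|\leq C_0x^p$, concave or not.
\end{Example}

\begin{Remark}
The gauge matters. Suppose that $H(y,\cdot,\cdot)$ takes the value $\infty$ for every $y$, as in Example \ref{ex:merton}. By homogeneity and monotonicity, $H^*(y,0,M)=\infty$ for all $M\geq0$. So, for the pay-off $0$, the function $T-t$ is a sub-solution, while $0$ is a super-solution. Comparison therefore fails in every class that contains the bounded functions. This includes the class $|v|\leq C(1+\psi)$ of \cite[Definition 5.1]{BS13}. For such Hamiltonians the comparison hypothesis of \cite{BS13}, as stated there, cannot hold, while Theorem \ref{thm:ver} is unaffected.
\end{Remark}

Two limitations remain. Theorem \ref{thm:main} uses Assumptions \ref{ass:gauge} and \ref{ass:dom}, which Theorem \ref{thm:ver}(a) does not need. Also, our coefficients are continuous, so the question of \cite{CPP} for measurable coefficients is not settled here.

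\end{document}
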